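# Long range scattering for the modified Schrödinger map in two space dimensions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ginibre and Velo on the large time behaviour of the modified Schrödinger map in two space dimensions. Solutions with data given at a large finite time exist up to infinity and have modified free asymptotics, small data in $H^k\cap FH^k$ with $k>1$ give global solutions, and solutions with prescribed asymptotics can be constructed. With a suitable choice of phase, one contraction argument solves both the problem with finite initial time and the problem with infinite initial time. The known rates of convergence are recovered, and the loss of one derivative in the second problem disappears.

MS Classification: Primary 35P25. Secondary 35B40, 35Q55.

Key words: Long range scattering, modified Schrödinger map, modified wave operators.

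## 1. Introduction

The subject of this paper is the scattering theory of the modified Schrödinger map (MSM) system in space dimension 2,
$$i\partial_tu=-\tfrac12\Delta_Au+g(u)u .\tag{1.1}$$
The unknown $u$ maps $\mathbb R^{2+1}$ to $\mathbb C^2$, and $\Delta_A=\nabla_A^2$ with $\nabla_A=\nabla-iA$. The vector potential is $A=B(u)$, and $g(u)$ is a hermitian matrix. With repeated indices summed,
$$B_j(u)=4\Delta^{-1}\partial_l\,\mathrm{Im}\,\bar u_lu_j ,\tag{1.2}$$
$$g_{jl}(u)=-2i\,\mathrm{Im}\,\bar u_lu_j-\delta_{jl}\big(2\Delta^{-1}\partial_m\partial_n\,\mathrm{Re}\,\bar u_mu_n-|u|^2\big).\tag{1.3}$$

This system governs the derivatives of a Schrödinger map into the sphere, written in the Coulomb gauge [8]. It is locally well posed in $H^s$ for $s>3/4$ (see [5]). Solutions which come from a map satisfy a constraint and behave asymptotically as free waves; see [7] for recent results on the map itself. We do not impose the constraint. The interaction is then borderline long range, and the free waves must be corrected by a logarithmic phase. Two problems arise.

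**Problem 1.** Given a corrected free wave $u_a$, construct a solution near $t=+\infty$ which is asymptotic to $u_a$.

**Problem 2.** Given data at a large finite time, show that the solution exists up to $t=+\infty$ and find its asymptotic form $u_a$.

Both were solved without size restriction by Ginibre and Velo [2], and we know of no other proof. They write the solution in terms of an amplitude and a phase, and treat the two problems separately. Their treatment of Problem 1 needs a second system for the difference with the asymptotic form, estimates of a remainder, an inhomogeneous linearized equation solved by a limit on the initial time, and a second fixed point. It also costs one derivative.

We show that this asymmetry comes from the way the phase is regularized. In Problem 1 we apply the frequency cut off after integrating in time instead of before. The phase then obeys the same estimates as in Problem 2, one contraction solves both problems, and the steps just listed are not needed. The preliminary estimates also become shorter. The extra regularity of the long range potential follows from the ordinary Leibniz rule, all products are handled by the Sobolev multiplication theorem, and one linear lemma covers both scales of spaces used in [2].

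The changes of variables, the cut off, the phase for Problem 2, and the scheme of bounding in a strong norm and contracting in $L^2$ are taken from [2]. For Problem 2 alone, our argument is theirs with shorter estimates. Wave operators without loss of regularity were obtained for the Hartree equation by Nakanishi [9] and then by Ginibre and Velo [3]. The paper [3] is the closest to our treatment of Problem 1, since it also places the cut off outside the time integral. Its phase depends only on the asymptotic state. This leaves a long range term in the equation, which is controlled by a local conservation law, following [9]. Our phase depends on the solution, so no such term is left. Time dependent regularization of long range potentials is classical in the linear theory [1]. For large final data and power nonlinearities, which require other methods, see [6], [10].

Section 2 contains the changes of variables and the statement of the results, and Section 3 the preliminary estimates. The contraction and the uniqueness results are in Section 4. The asymptotic properties are derived in Section 5.

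## 2. Formal computations and main results

Let $U(t)=\exp(it\Delta/2)$ and $\tilde u(t)=U(-t)u(t)$, and let $F$ be the unitary Fourier transform. The pseudoconformal inverse $q$ of $u$ is defined by
$$u(t,x)=(it)^{-1}e^{ix^2/2t}\,\overline{q(1/t,x/t)},\qquad\text{that is}\qquad \tilde u(t)=\overline{F\tilde q(1/t)} .\tag{2.1}$$
The values of $A$ and $g(u)$ at $(t,x)$ are $-t^{-1}$ times that of $B(q)$ and $t^{-2}$ times that of $\overline{g(q)}$ at $(1/t,x/t)$. By the chain rule, (1.1) becomes
$$i\partial_tq=-\tfrac12\Delta_{B(q)}q+\big(t^{-1}P(q)+g(q)\big)q,\qquad P(q)=x\cdot B(q).\tag{2.2}$$
The term with $P$ arises when $iA\cdot\nabla$ falls on $e^{ix^2/2t}$. We have to study (2.2) near $t=0$, where that term is not integrable.

Let $\theta$ be a real phase and $v=e^{i\theta}q$. The quantities $B$, $P$, $g$ are the same for $v$ and $q$, so (2.2) is equivalent to
$$i\partial_tv=\mathcal H(v,\theta)v,\qquad \mathcal H(v,\theta)=-\tfrac12\Delta_K+Z,\tag{2.3}$$
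$$K=B(v)+\nabla\theta,\qquad Z=g(v)+W,\qquad W=t^{-1}P(v)-\partial_t\theta .\tag{2.4}$$

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_t$ be the Fourier multiplier $\chi(t^{1/2}\xi)$, and $\dot S_t=\partial_tS_t$. The auxiliary system of [2] is
$$i\partial_tv=\mathcal H(v,\varphi)v,\qquad \partial_t\varphi=t^{-1}S_tP(v).\tag{2.5}$$
An *asymptotic pair* is a pair $(v_a,\varphi_a)$ such that
$$v_a(t)=U(t)v_+,\qquad \partial_t\varphi_a=t^{-1}S_tP(v_a).\tag{2.6}$$
We then put $q_a=e^{-i\varphi_a}v_a$ and define $u_a$ from $q_a$ by (2.1).

The potential $P(v)$ is slightly smoother than $v$. This will make the coefficients of $\mathcal H$ integrable at $t=0$, provided the phase at time $t$ has no frequencies above $2t^{-1/2}$. That condition holds when $\varphi$ is integrated downwards from a time $\tau>0$. It fails when $\varphi-\varphi_a$ is integrated upwards from $0$, and in that case we take the cut off out of the integral. Thus, according to the initial time $t_0$, we solve (2.3) on $(0,\tau]$ with
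$$\theta(t)=-\int_t^\tau S_{t'}P(v(t'))\,\frac{dt'}{t'}\qquad\text{if }t_0=\tau,\tag{2.7}$$
$$\theta(t)=\varphi_a(t)+S_t\Psi(t),\qquad\Psi(t)=\int_0^t\big(P(v)-P(v_a)\big)(t')\,\frac{dt'}{t'}\qquad\text{if }t_0=0.\tag{2.8}$$
In both cases, with the convention $\Psi=0$ in the first one,
$$W=t^{-1}(1-S_t)P(v)-\dot S_t\Psi ,\tag{2.9}$$
so that $W$ contains only frequencies above $t^{-1/2}$.

We now state the results. Amplitudes are measured in the spaces $V^s$ and $\Sigma^k$, with norms
$$\|v\|_{V^s}=\|v\|_{H^s}+\|\langle x\rangle v\|_{H^{s-1}},\qquad \|v\|_{\Sigma^k}=\|v\|_{H^k}+\|\langle x\rangle^kv\|_2 .$$
Replacing $\langle x\rangle$ by $x$ in the first norm gives an equivalent one. Phases and potentials are measured in the space $X^s$ of distributions with locally integrable Fourier transform and finite norm
$$|f|_s=\big\||\xi|\hat f\big\|_{L^\infty(|\xi|\le1)}+\big\||\xi|^s\hat f\big\|_{L^2(|\xi|>1)} .$$
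Note that $X^s\subset\dot H^\ell$ for $0<\ell\le s$.

Throughout, $k>1$, $E$ is either $V^k$ or $\Sigma^k$, and $FE$ is its image under $F$. We set $\delta=\min(k-1,1)$, except that $\delta=1/2$ if $k=2$. We write $j_+=\max(j,0)$, $L(t)=1+|\ln t|$ and
$$m_j(t)=\begin{cases}t^{-j/2}&j>0\\ L(t)&j\le0,\end{cases}\qquad\qquad r(t)=\begin{cases}t^{(1+\delta)/2}&\delta<1\\ t\,L(t)^2&\delta=1.\end{cases}$$
Constants may depend on $k$, on $\chi$ and on the exponents involved. Those written $C(a)$ may also depend on $a$.

**Proposition 2.1.** *There is a function $\bar\tau(a)\in(0,1]$ with the following properties. It equals $1$ for small $a$, and $\bar\tau(a)\ge\min(1,c\,a^{-4/(k-1)})$ for some $c>0$ if $k<2$.*

*(1) Let $v_0\in E$, $\|v_0\|_{V^k}\le a$ and $0<\tau\le\bar\tau(a)$. Then (2.5) has a unique solution with $v\in\mathcal C((0,\tau],V^k)$ and $(v,\varphi)(\tau)=(v_0,0)$. The amplitude $v$ extends to an element of $\mathcal C([0,\tau],E)$, and*
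$$\|v(t)\|_E\le C\|v_0\|_E,\qquad |\varphi(t)|_\ell\le Ca^2m_{\ell-k-\delta}(t)\quad\text{for all }\ell.\tag{2.10}$$
*There is an asymptotic pair with $v_+=v(0)$ such that*
$$\|v(t)-v_a(t)\|_{V^{k-1}}\le C(a)\,r(t),\tag{2.11}$$
$$|\varphi(t)-\varphi_a(t)|_\ell\le C(a)\,r(t)\,t^{-(\ell-k+1-\delta)_+/2}\quad\text{for }\ell<k+2\delta .\tag{2.12}$$
*Two such solutions satisfy $\|v_1(t)-v_2(t)\|_2\le2\|v_1(\tau)-v_2(\tau)\|_2$.*

*(2) Let $\tilde u_0\in FE$, $\|\tilde u_0\|_{FV^k}\le a$ and $T\ge1/\bar\tau(Ca)$. Then (1.1) has a unique solution with $\tilde u\in\mathcal C([T,\infty),FV^k)$ and $\tilde u(T)=\tilde u_0$. Moreover $\tilde u\in\mathcal C([T,\infty),FE)$ and, for an asymptotic pair as in Part (1),*
$$\|\tilde u(t)\|_{FE}\le C\|\tilde u_0\|_{FE}\,\big(1+a^2L(t)\big)^k,\tag{2.13}$$
$$\|\nabla^j(\tilde u-\tilde u_a)(t)\|_{FH^s}\le C(a)\,L(t)^s\,r(1/t)\quad\text{for }j=0,1,\ \ 0\le s\le k-1-j.\tag{2.14}$$

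*(3) If $u_0\in\Sigma^k$ is sufficiently small, then (1.1) has a unique solution $u\in\mathcal C(\mathbb R,\Sigma^k)$ with $u(0)=u_0$. It satisfies $\|\tilde u(t)\|_{\Sigma^k}\le Ca\,(1+a^2\ln(2+|t|))^k$ with $a=\|u_0\|_{\Sigma^k}$.*

**Proposition 2.2.** *Let $v_+\in E$ and $\|v_+\|_{V^k}\le a$. Let $(v_a,\varphi_a)$ be the asymptotic pair with $\varphi_a(1)=0$. There is $\tau=1/T\in(0,1]$, depending on $a$, such that the following holds.*

*(1) The system (2.5) has a solution with $v\in\mathcal C([0,\tau],E)$, $v(0)=v_+$ and $\|v(t)\|_E\le C\|v_+\|_E$, which satisfies (2.11) and (2.12).*

*(2) The system (1.1) has a solution with $\tilde u\in\mathcal C([T,\infty),FE)$ which satisfies (2.14), and (2.13) with $\|v_+\|_E$ in place of $\|\tilde u_0\|_{FE}$.*

*(3) These solutions are unique in the following larger classes, where $1<k'\le k$ and $\beta,\varepsilon>0$ are arbitrary:*

- *for (2.5): $v\in(\mathcal C\cap L^\infty)((0,\tau],V^{k'})$, $\|v-v_a\|_2=O(t^\varepsilon)$, and $\varphi-\varphi_a\to0$ as a distribution when $t\to0$;*
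- *for (1.1): $\tilde u\in\mathcal C([T,\infty),FV^{k'})$, $\|\tilde u\|_{FV^{k'}}=O(L^\beta)$ and $\|u-u_a\|_2=O(t^{-\varepsilon})$.*

**Remark 2.1.** The main results of [2] are its Propositions 2.1 and 2.2, where $1<k<2$. In that range $r(t)=t^{k/2}$, and our Proposition 2.1 contains the first of them, with the rates of Propositions 4.2–4.5 of [2] (see also Remark 5.1). Convergence in the intermediate norms considered there follows by interpolation. The second assumes $v_+\in V^{k+1}$. It is contained in our Proposition 2.2 applied with $k+1$ in place of $k$, so that $r(t)=tL^2$, and the rates are those of Propositions 5.6 and 5.7 of [2]. In addition, the amplitude here is as regular as $v_+$ and converges to it strongly in $E$.

## 3. Notation and preliminary estimates

We write $\|\cdot\|_p$ for the $L^p$ norm and $\Lambda=(1-\Delta)^{1/2}$. Two classical facts are used without proof.

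**(A)** ([4], Theorem 8.3.1.) On $\mathbb R^2$, multiplication is bounded from $H^\alpha\times H^\beta$ to $H^\gamma$ if $\alpha+\beta>0$, $\gamma\le\min(\alpha,\beta)$ and $\gamma\le\alpha+\beta-1$. The last inequality must be strict if one of $\alpha,\beta,-\gamma$ equals $1$.

**(B)** ([11].) Let $\zeta_n=\zeta(\cdot-n)$, $n\in\mathbb Z^2$, be a partition of unity with $\zeta\in\mathcal C_c^\infty$. For $s\ge0$, $\|f\|_{H^s}^2$ is equivalent to $\sum_n\|\zeta_nf\|_{H^s}^2$.

An element of $X^\alpha$ is the sum of an element of $H^\alpha$ and of a function whose Fourier transform is integrable and supported in the unit ball. The latter is a multiplier of every $H^\beta$, so (A) holds with the first factor in $X^\alpha$. Applying it to $v$ and to $\langle x\rangle v$, we obtain
$$\|fv\|_{H^\gamma}\le C|f|_\alpha\|v\|_{H^\beta},\qquad\|fv\|_{V^\gamma}\le C|f|_\alpha\|v\|_{V^\beta}\tag{3.1}$$
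whenever $0\le\gamma\le\min(\alpha,\beta)$ and $\gamma<\alpha+\beta-1$. In particular, $X^k\subset L^\infty$ is a space of multipliers of $E$.

The norms $|f|_s$ increase with $s$ and obey the usual interpolation inequalities. For $0<t\le1$, the supports of the symbols give
$$|S_tf|_{s+j}\le Ct^{-j_+/2}|f|_s,\qquad|t\dot S_tf|_{s+j}\le Ct^{-j/2}|f|_s,\qquad|(1-S_t)f|_{s-j}\le t^{j/2}|f|_s,\tag{3.2}$$
with $j\in\mathbb R$ in the first two estimates and $j\ge0$ in the third. The identity
$$xU(-t)=U(-t)(x+it\nabla)\tag{3.3}$$
shows that $U(t)$ is bounded on each $V^s$, uniformly for $|t|\le1$.

We denote by $B(f,v)$, $P(f,v)$, $g(f,v)$ the symmetric real bilinear forms associated with $B$, $P$, $g$. Thus $P(v_1)-P(v_2)=P(v_1-v_2,v_1+v_2)$, and likewise for $B$ and $g$.

**Lemma 3.1.** *The following estimates hold:*
$$|B(f,v)|_{s+1}+|g(f,v)|_s\le C\|f\|_{H^s}\|v\|_{H^k}\qquad\text{for }0\le s\le k,\tag{3.4}$$
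$$|P(f,v)|_{s+\delta}\le C\|f\|_{H^s}\|v\|_{V^k}\qquad\text{for }0\le s\le k-1,\tag{3.5}$$
$$|P(v)|_{k+\delta}\le C\|v\|_{V^k}^2 .\tag{3.6}$$

**Proof.** The operators $\Delta^{-1}\partial_l$ and $\Delta^{-1}\partial_l\partial_m$ map $L^1\cap H^\gamma$ into $X^{\gamma+1}$ and $X^\gamma$ respectively. Hence (3.4) follows from (A).

Next, $B_j(f,v)=\Delta^{-1}\partial_lG_{lj}$, where $G_{lj}=2\,\mathrm{Im}(\bar f_lv_j+\bar v_lf_j)$ is antisymmetric. The kernel of $\Delta^{-1}\partial_l$ is $(x-y)_l/(2\pi|x-y|^2)$, and $(x-y)_l(x-y)_jG_{lj}(y)=0$. Therefore
$$P(f,v)=\Delta^{-1}\partial_l(x_jG_{lj}).$$
Now $x_jG_{lj}$ is a sum of products of components of $f\in H^s$ and of $xv\in H^{k-1}$. By (A) it belongs to $L^1\cap H^{s+\delta-1}$, which gives (3.5). The limiting case of (A) occurs only for $k<2$, and then $\alpha,\beta,-\gamma<1$.

Finally,
$$\partial_jP(v)=B_j(v)+2P(\partial_jv,v),$$
so (3.6) follows from (3.4) and from (3.5) with $s=k-1$. ∎

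**Lemma 3.2.** *Let $\varphi\in X^k$ be real and $0\le s\le k$. Then*
$$\|e^{i\varphi}v\|_{H^s}\le C(1+|\varphi|_k)^s\|v\|_{H^s},\qquad\|e^{i\varphi}v\|_E\le C(1+|\varphi|_k)^k\|v\|_E .\tag{3.7}$$
*For $\varphi$ in a bounded subset of $X^k$,*
$$\|(e^{i\varphi}-1)v\|_E\le C|\varphi|_k\|v\|_E,\qquad\|(e^{i\varphi}-1)v\|_{V^s}\le C|\varphi|_s\|v\|_{V^k}.\tag{3.8}$$

**Proof.** The first estimate is trivial for $s=0$. For $1\le s\le k$, (3.1) gives $\|v\nabla\varphi\|_{H^{s-1}}\le C|\varphi|_k\|v\|_{H^s}$. Since $\nabla(e^{i\varphi}v)=e^{i\varphi}(\nabla v+iv\nabla\varphi)$, the estimate for $s-1$ implies that for $s$. This gives $s=1$, then $0<s<1$ by interpolation, then all $s$. The estimate in $E$ follows because weights commute with $e^{i\varphi}$. For (3.8), use (3.1) and $e^{i\varphi}-1=i\varphi\int_0^1e^{i\mu\varphi}d\mu$. ∎

For $v\in\mathcal C(I,V^k)$ and $\theta\in\mathcal C^1(I,X^k)$, with $I\subset(0,1]$, all the terms of (2.3) are defined in $H^{k-2}$ by (A). The equivalence of (2.2) and (2.3) is justified by replacing $\theta$ by $S_\eta\theta$ and letting $\eta\to0$.

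**Lemma 3.3.** *Let $\rho=\langle x\rangle/\langle\eta x\rangle$ with $0\le\eta\le1$, and let $0\le s\le k$. Then, uniformly in $\eta$,*
$$\|\rho^{k-s}v\|_{H^s}\le C\big(\|v\|_{H^k}+\|\rho^kv\|_2\big).\tag{3.9}$$
*In particular $\Sigma^k\subset V^k$.*

**Proof.** We have $\rho\ge1$, and the derivatives of $\rho$ of each positive order are bounded uniformly in $\eta$. Using $\rho(n)^{k-s}\langle\xi\rangle^s\le\langle\xi\rangle^k+\rho(n)^k$, we get
$$\|\zeta_n\rho^{k-s}v\|_{H^s}\le C\rho(n)^{k-s}\|\zeta_nv\|_{H^s}\le C\big(\|\zeta_nv\|_{H^k}+\|\zeta_n\rho^kv\|_2\big).$$
Square, sum over $n$ and use (B). ∎

The last lemma is the energy method for the linear equation. We write
$$\mathcal H=-\tfrac12\Delta_K+Z=-\tfrac12\Delta+N,\qquad N=iK\cdot\nabla+\tfrac i2\nabla\cdot K+\tfrac12K^2+Z.\tag{3.10}$$

**Lemma 3.4.** *There is a constant $M$ with the following property. Let $0<\tau\le1$. Let $K$ be real and $Z$ hermitian, both measurable in time, and assume that*
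$$\int_0^\tau n(t)\,dt\le1,\qquad\text{where }n=|K|_{k+1}+|K|_k^2+|Z|_k .$$
*For any $t_0\in[0,\tau]$ and $v_0\in E$, the problem $i\partial_tv=\mathcal Hv$, $v(t_0)=v_0$ has a unique solution $v\in\mathcal C([0,\tau],E)$, and $\|v(t)\|_E\le M\|v_0\|_E$.*

The case $K=Z=0$ shows that $U(t)$ is strongly continuous on $E$, with norm at most $M$ for $|t|\le1$.

**Proof.** We first work in $H^k$. The operator $N$ is symmetric, and $\|Nv\|_{H^{k-1}}\le Cn\|v\|_{H^k}$ by (3.1). We claim that for $v\in H^{k+1}$
$$|\mathrm{Im}\langle\Lambda^kv,\Lambda^kNv\rangle|\le Cn\|v\|_{H^k}^2 .\tag{3.11}$$
By (3.1), only the term $iK\cdot\nabla$ needs attention. Its contribution is $-\frac12\int(\nabla\cdot K)|\Lambda^kv|^2$ plus that of the commutator $[\Lambda^k,K]\cdot\nabla v$. The Fourier transform of the commutator is bounded by
$$C\int\big(\langle\xi-\xi'\rangle\langle\xi'\rangle^k+\langle\xi-\xi'\rangle^k\langle\xi'\rangle\big)\,|\hat K(\xi-\xi')|\,|\hat v(\xi')|\,d\xi' .$$
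The two terms are Fourier transforms of products in $X^k\cdot L^2$ and in $X^1\cdot H^{k-1}$. Both are bounded in $L^2$ by $C|K|_{k+1}\|v\|_{H^k}$, which proves (3.11).

Replace $N$ by $S_\eta NS_\eta$, which is bounded on $H^k$ with integrable norm. The resulting equation is solved by iteration, and (3.11) gives
$$\|v(t)\|_{H^k}\le\exp\Big(C\Big|\int_{t_0}^tn\Big|\Big)\|v_0\|_{H^k}.$$
These solutions are equicontinuous in $H^{k-2}$. A weak limit as $\eta\to0$ is therefore a weakly continuous solution of the original equation, with the same bound.

Since $k>1$, every solution in $L^\infty H^k$ conserves the $L^2$ norm, which gives uniqueness. The bound then holds between any two times. Hence $\|v(t)\|_{H^k}$ is continuous, and so $v$ is continuous in $H^k$. The propagator is unitary on $L^2$. By interpolation and density, it is uniformly bounded and strongly continuous on $H^s$ for $0\le s\le k$.

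We now add the weight. Let $j=1$ if $E=V^k$ and $j=k$ if $E=\Sigma^k$, and take $\rho$ as in Lemma 3.3 with $\eta>0$. Then $\rho^jv$ solves the same equation with the source term
$$[\rho^j,\mathcal H]v=\nabla\rho^j\cdot\nabla_Kv+\tfrac12(\Delta\rho^j)v=(j\nabla\rho\cdot\nabla_K+b)\,\rho^{j-1}v ,$$
where $b$ and its derivatives are bounded uniformly in $\eta$. The norm of this term in $H^{k-j}$ is at most
$$C(1+|K|_k)\|\rho^{j-1}v\|_{H^{k-j+1}}\le C(1+n)\big(\|v\|_{H^k}+\|\rho^jv\|_{H^{k-j}}\big).$$
The last step is trivial for $j=1$ and is (3.9) for $j=k$. Duhamel's formula and Gronwall's lemma bound $\rho^jv$ in $H^{k-j}$ by $C\|v_0\|_E$, uniformly in $\eta$. Letting $\eta\to0$, we obtain the bound in $E$ and Duhamel's formula for $\langle x\rangle^jv$, which gives continuity in $E$. ∎

## 4. The Cauchy problem with initial time $\tau$ or zero

We begin with a difference estimate. Let $i\partial_tv_j'=\mathcal H(v_j,\theta_j)v_j'$ for $j=1,2$, where $v_j$ and $v_j'$ have norm at most $y$ in $V^k$. A subscript $-$ denotes differences, so that $v_-=v_1-v_2$, $P_-=P(v_1)-P(v_2)$, and so on. Since $\mathcal H$ is symmetric, (3.10) and (3.1) give
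$$\big|\partial_t\|v_-'\|_2\big|\le\|\mathcal H_-v_1'\|_2\le Cy\,\big(|K_-|_1+|K_1+K_2|_k\,|K_-|_0+|Z_-|_0\big).\tag{4.1}$$

**Lemma 4.1.** *Assume in addition that $\|v_-(t)\|_2\le d\,h(t)$ on $(0,\tau]$, and that one of the following holds:*

*(a) $h=1$, $y$ is constant, and $\theta_-=-\int_t^\tau S_{t'}P_-\,dt'/t'$;*

*(b) $h=t^\lambda$ with $\lambda>0$, $y=y_0L(t)^\beta$ with $\beta\ge0$, and $\theta_-=S_t\Psi_-$ with $\Psi_-=\int_0^tP_-\,dt'/t'$.*

*Then*
$$\big|\partial_t\|v_-'\|_2\big|\le Cy^2\big(t^{-1+\delta/2}+m_{1-\delta}\,|K_1+K_2|_k\big)\,d\,h .\tag{4.2}$$

**Proof.** Put $\Psi_-=0$ in case (a). By (3.4) and (3.5) with $s=0$,
$$|B_-|_1+|g_-|_0+|P_-|_\delta+|\Psi_-|_\delta\le Cy\,d\,h .$$
In both cases $W_-=t^{-1}(1-S_t)P_--\dot S_t\Psi_-$. By (3.2),
$$|\theta_-|_2+|W_-|_0\le Cy\,d\,h\,t^{-1+\delta/2},\qquad|\theta_-|_1\le Cy\,d\,h\,m_{1-\delta}.$$
Insert these bounds in (4.1). ∎

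We now solve both Cauchy problems. Given $a$, set $R=Ma$, with $M$ from Lemma 3.4. Let $\bar\tau(a)$ be the largest $\tau\le1$ such that
$$\int_0^\tau\nu(t)\,dt\le c,\qquad\text{where }\nu=R^2t^{-1+\delta/2}+R^4m_{1-\delta}^2\tag{4.3}$$
and $c>0$ is a small constant fixed below. Then $\bar\tau(a)=1$ for small $a$. For $k<2$ the integral is comparable to $a^2\tau^{(k-1)/2}+a^4\tau^{k-1}$, which gives the lower bound on $\bar\tau$ stated in Proposition 2.1.

**Proposition 4.1.** *Let $v_0\in E$, $\|v_0\|_{V^k}\le a$, $0<\tau\le\bar\tau(a)$, and let $t_0=\tau$ or $t_0=0$. If $t_0=0$, let $(v_a,\varphi_a)$ be the asymptotic pair with $v_+=v_0$ and $\varphi_a(1)=0$, and take $\tau$ small enough, depending on $a$. Then (2.3), with $\theta$ given by (2.7) or (2.8), has a solution $v\in\mathcal C([0,\tau],E)$ with $v(t_0)=v_0$. It satisfies*
$$\|v(t)\|_E\le M\|v_0\|_E,\qquad|\theta(t)|_\ell\le CR^2m_{\ell-k-\delta}(t)\quad\text{for all }\ell,\tag{4.4}$$
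$$\|v(t)-U(t)v(0)\|_{V^{k-1}}\le CR^3(1+R^2)\,r(t).\tag{4.5}$$

**Proof.** Let $\mathcal R$ be the set of $v\in\mathcal C([0,\tau],L^2)$ such that, for all $t$,
$$\|v(t)\|_{V^k}\le R\qquad\text{and, if }t_0=0,\qquad\|v(t)-v_a(t)\|_{H^{k-1}}\le R\,t^{1/2}.$$
It contains $U(t-t_0)v_0$. It is complete for the distance $d=\sup_th(t)^{-1}\|v_1(t)-v_2(t)\|_2$, where $h=1$ if $t_0=\tau$ and $h=t^{1/2}$ if $t_0=0$. For $v\in\mathcal R$ we define $\theta$ by (2.7) or (2.8), and $v'=\Gamma v$ by
$$i\partial_tv'=\mathcal H(v,\theta)v',\qquad v'(t_0)=v_0 .$$

*The coefficients.* If $t_0=\tau$, then (3.2) and (3.6) give
$$|\theta(t)|_\ell\le CR^2\int_t^1t'^{\,-1-(\ell-k-\delta)_+/2}\,dt',$$
which is the bound on $\theta$ in (4.4). If $t_0=0$, the same computation applies to $\varphi_a$, and (3.5) with $s=k-1$ gives $|\Psi|_{k-1+\delta}\le CR^2t^{1/2}$. By (3.2), $S_t\Psi$ then obeys the bound in (4.4) as well. In both cases (2.9), (3.2) and (3.6) give
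$$|W|_\ell\le CR^2t^{-1+(k+\delta-\ell)/2}\qquad\text{for }\ell\le k+\delta.$$
Adding (3.4), we obtain
$$|K|_{k+1}+|Z|_k\le CR^2t^{-1+\delta/2},\qquad|K|_k+|Z|_{k-1}\le CR^2m_{1-\delta},\qquad|K|_{k-1/2}\le CR^2m_{1/2-\delta}.\tag{4.6}$$
The coefficients are continuous on $(0,\tau]$ in norms of lower order, hence measurable.

*Stability of $\mathcal R$.* By (4.6), $n\le C\nu$. For $c$ small, Lemma 3.4 applies. It shows that $v'\in\mathcal C([0,\tau],E)$, that $\|v'\|_{V^k}\le R$ and that $\|v'\|_E\le M\|v_0\|_E$. Next we apply (3.1) to each term of $N$, twice in the case of $K^2$, passing through $V^{k-1/2}$:
$$\|Nv'\|_{V^{k-1}}\le CR\big(|K|_k+|K|_{k-1/2}^2+|Z|_{k-1}\big)\le CR^3(1+R^2)\,r(t)/t .$$
By Duhamel's formula for $U(t)$, the function $v'$ satisfies (4.5). Since $r(t)=o(t^{1/2})$, the second condition in the definition of $\mathcal R$ holds for $v'$ when $t_0=0$ and $\tau$ is small. Thus $\Gamma$ maps $\mathcal R$ into itself.

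*Contraction.* Let $v_1,v_2\in\mathcal R$ be at distance $d$. Lemma 4.1 applies with $y=R$, and together with (4.6) it gives $\big|\partial_t\|v_-'\|_2\big|\le C\nu\,d\,h$. Between $t_0$ and $t$ we have $h\le h(t)$. Integrating from $t_0$, we get
$$\|v_-'(t)\|_2\le Cc\,d\,h(t)\le\tfrac12\,d\,h(t)$$
for $c$ small. The fixed point of $\Gamma$ is the required solution. ∎

If $t_0=\tau$ and $v_1,v_2$ are the fixed points for two different data, the last step gives $d\le\|v_-(\tau)\|_2+d/2$. This is the Lipschitz estimate in Proposition 2.1, part (1).

**Proposition 4.2.** *Let $q_1,q_2\in\mathcal C(I,V^k)$ be solutions of (2.2) in an interval $I\subset(0,1]$. Then $q_1=q_2$ in each of the following cases.*

*(1) They agree at one time.*

*(2) $I=(0,\tau]$, $\|q_j\|_{V^k}=O(L^\beta)$ and $\|q_1-q_2\|_2=O(t^\varepsilon)$ for some $\beta,\varepsilon>0$.*

**Proof.** *Part (1).* By (4.1) with $\theta_j=0$ and Lemma 3.1, $\big|\partial_t\|q_-\|_2\big|\le C\|q_-\|_2$ on compact subintervals of $I$. Apply Gronwall's lemma.

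*Part (2).* By Lemma 3.1, $P_-=P(q_1)-P(q_2)$ is $O(t^\varepsilon L^\beta)$ in $X^\delta$ and $O(L^{2\beta})$ in $X^{k+\delta}$. By interpolation, $\Psi_-=\int_0^tP_-\,dt'/t'$ is $O(t^\lambda)$ in $X^k$ for some $\lambda\in(0,\varepsilon)$.

Take $\theta_1=S_t\Psi_-$, $\theta_2=0$ and $v_j=v_j'=e^{i\theta_j}q_j$. Since $\|q_1\|_2$ is constant, (3.7) and (3.2) give
$$\|v_j\|_{V^k}=O(L^\beta),\qquad\|v_-\|_2=O(t^\lambda),\qquad|K_1+K_2|_k=O(t^{-1/2}).$$
We are in case (b) of Lemma 4.1. The finite quantity $d=\sup_{t\le\tau'}t^{-\lambda}\|v_-(t)\|_2$ therefore satisfies
$$d\le Cd\int_0^{\tau'}L^{2\beta+1}\,t^{-1+\delta/2}\,dt ,$$
with $C$ independent of $\tau'$. Hence $v_1=v_2$ near $t=0$. There $P_-=0$, so $\theta_1=0$ and $q_1=q_2$. Part (1) concludes the proof. ∎

## 5. The asymptotic behaviour of $(v,\varphi)$ and of $u$

We now prove Propositions 2.1 and 2.2. Denote by $(w,\theta)$ the solution given by Proposition 4.1. Then $q=e^{-i\theta}w$ solves (2.2). Put $v_a=U(t)w(0)$. By (4.5) and (3.5),
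$$|P(q)-P(v_a)|_{k-1+\delta}\le C(a)\,r(t).\tag{5.1}$$
By (3.2), the integral
$$\psi(t)=\int_0^tS_{t'}\big(P(q)-P(v_a)\big)(t')\,\frac{dt'}{t'}$$
converges in $X^\ell$ for $\ell<k+2\delta$, and is bounded there by the right hand side of (2.12).

**Proof of Part (1) of both propositions.** If $t_0=\tau$, then $(v,\varphi)=(w,\theta)$ solves (2.5), and $\varphi_a=\varphi-\psi$ solves (2.6). The estimates (2.10)–(2.12) are (4.4), (4.5) and the bound on $\psi$. For uniqueness, any solution in the stated class yields a solution $e^{-i\varphi}v$ of (2.2), which is $q$ by Proposition 4.2, part (1). In turn $q$ determines $\varphi$, since $P(v)=P(q)$.

If $t_0=0$, set
$$\varphi=\varphi_a+\psi,\qquad v=e^{i\varphi}q=e^{i(\psi-S_t\Psi)}w .$$
Then $(v,\varphi)$ solves (2.5) and satisfies (2.12). By (5.1) and (3.2), $S_t\Psi$ obeys the same bounds as $\psi$. Hence $\psi-S_t\Psi$ is $O(r)$ in $X^{k-1}$, and it tends to zero in $X^k$ as $t\to0$. Its norm in $X^k$ is at most $1$ if $\tau$ is small. By (3.8), the continuity of $w$ in $E$, its value at $t=0$, its bound in $E$ and the estimate (4.5) all carry over to $v$. ∎

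**Proof of Part (2) of both propositions.** Take $\tau=1/T$. In the case of Proposition 2.1, take $v_0=U(\tau)\overline{F\tilde u_0}$. Define $u$ from $q$ by (2.1). Since $U(t)$ is uniformly bounded and strongly continuous on $E$ for $|t|\le1$, continuity of $\tilde u$ in $FE$ is equivalent to that of $q$ in $E$, and $\|\tilde u(1/t)\|_{FE}$ is comparable to $\|q(t)\|_E$. Thus the continuity of $\tilde u$ and (2.13) follow from (4.4) and Lemma 3.2. Uniqueness in Proposition 2.1 follows from Proposition 4.2, part (1).

For (2.14), write
$$q-q_a=e^{-i\varphi_a}z,\qquad z=(e^{-i\psi}-1)v+(v-v_a).$$
By (3.8), (2.11) and (2.12), $\|z\|_{V^{k-1}}\le C(a)r$. Since $|\varphi_a|_k\le C(a)L$, (3.7) gives
$$\|x^j(q-q_a)\|_{H^s}\le C(a)L^sr\qquad\text{for }j=0,1,\ \ 0\le s\le k-1-j.$$
By (3.3) and $tL(t)\le1$, the same holds for $U(-t)(q-q_a)$. Through (2.1), this is (2.14). ∎

**Proof of Proposition 2.1, part (3).** We have $F\Sigma^k=\Sigma^k\subset FV^k$, and $U(t)$ is a strongly continuous group on $\Sigma^k$. For small $u_0$, Part (2) applies with $T=1$ and $\tilde u_0=U(-1)u_0$. The system (1.1) is invariant under time translation and under $u(t)\mapsto\bar u(-t)$. We therefore obtain solutions on $[0,\infty)$ and on $(-\infty,0]$ with value $u_0$ at $t=0$. Together they form a global solution, and the estimate follows from (2.13). Uniqueness follows from Proposition 4.2, part (1), after a time translation. ∎

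**Proof of Proposition 2.2, part (3).** For (1.1), apply Proposition 4.2, part (2), with $k'$ in place of $k$.

Let now $(v,\varphi)$ be a solution of (2.5) in the stated class. By Lemma 3.1 and interpolation, $P(v)-P(v_a)$ is $O(t^\lambda)$ in $X^{k'}$ for some $\lambda\in(0,\varepsilon)$. The same is then true of
$$\varphi-\varphi_a=\int_0^tS_{t'}\big(P(v)-P(v_a)\big)\,\frac{dt'}{t'}.$$
By Lemma 3.2, $e^{-i\varphi}v$ is $O(L^{k'})$ in $V^{k'}$ and differs from $q_a$ by $O(t^\lambda)$ in $L^2$. It is therefore equal to $q$, by Proposition 4.2, part (2). The last formula then determines $\varphi$, and hence $v$. ∎

**Remark 5.1.** Let $k<2$. As in [2], the phase $\varphi_a$ can be replaced by an explicit one. We have
$$t\,\partial_t\big(\varphi_a-P(v_+)\ln t\big)=S_t\big(P(v_a)-P(v_+)\big)-(1-S_t)P(v_+).$$
Since $\|v_a-v_+\|_2=O(t^{k/2})$, Lemma 3.1 and (3.2) show that the right hand side is $O(t^{(2k-1-\ell)/2})$ in $X^\ell$ for $k-1\le\ell<2k-1$. For such $\ell$ it follows that
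$$\varphi_a=P(v_+)\ln t+\psi_++O\big(t^{(2k-1-\ell)/2}\big)\quad\text{in }X^\ell,$$
with $\psi_+$ independent of $t$. The cases $\ell=k-1$ and $\ell=k$ show that the proof of (2.14) also applies to the phase $P(v_+)\ln t+\psi_+$.
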